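# Efficient Semiparametric Regression for Misclassified Competing Risks Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Errors in the recorded cause of failure bias regression analyses of competing risks. Balanos et al. correct for them in the proportional cause-specific hazards model by means of an external validation study. They prove that their B-spline sieve estimator is consistent when the baseline hazards are smooth, each cause is recorded correctly with probability above one half, and the two studies have comparable sizes. We replace these restrictions by identifiability and a mild integrability condition. We then construct an estimator that is root-$n$ consistent, asymptotically normal and semiparametrically efficient whenever the model is identified and its information is nonsingular. Both conditions are necessary. The estimator requires no smoothness, allows any ratio of the sample sizes, and attains the exact local minimax risk over neighborhoods containing arbitrarily rough hazards. For a logistic model of death under-reporting, we determine exactly when the validation study can be omitted.

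## 1 Introduction

When the recorded cause of a failure can differ from the true one, an analysis of the recorded causes estimates the wrong hazards. A correction requires the misclassification probabilities. These can be learned from a validated subsample of the study itself; see [1] for recent work on that design. Often, however, all that is available is an estimate from another study and its variance matrix.

HIV care programs in East Africa are the motivating case [2, 3]. A patient who dies without the clinic's knowledge is recorded as having a gap in care. Some programs trace their missing patients, and the others must borrow the resulting estimates of under-reporting.

For the proportional cause-specific hazards model, Van Rompaye et al. [4] link the baseline hazards through a model for their ratio. Ha and Tsodikov [5] avoid this link and obtain consistent, asymptotically normal estimating-equation estimators when the misclassification probabilities are given. The closest work is that of Balanos et al. [3], who insert externally estimated probabilities into a B-spline sieve likelihood. Their theorem gives consistency under four restrictions: smooth baseline hazards, correct-classification probabilities uniformly above $1/2$, a number of knots in a window below $n^{1/2}$, and samples of comparable size. They indicate without proof that asymptotic normality would follow from further conditions, and they study efficiency by simulation. We know of no estimator that has been shown to attain the information bound in this model.

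In this paper we give necessary and sufficient conditions for consistent and for efficient estimation. Consistency holds exactly when the model is identified. Given identifiability, locally uniform root-$n$ estimation is possible exactly when the information is nonsingular, and a one-step estimator then attains the bound. Its variance estimator is explicit, and it uses the external study only through the published summary. Its risk remains at or below the bound even when the hazards oscillate arbitrarily fast as $n$ grows.

Several ingredients come from earlier work. With the regression and misclassification parameters fixed, the model is an additive hazards model, and we use the weighted least squares ideas developed for such models [6–8]. The unbiasedness of efficient scores under misestimation of a linear nuisance parameter goes back to Bickel [9] and Lindsay [10]. The optimal use of an external summary is studied in [11, 12], where [12] assumes comparable sample sizes and an efficient internal estimator. Our analysis of the sieve estimator uses the likelihood ratio method of Wong and Shen [13].

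Section 2 describes the model and the estimators, and Section 3 states the theorems. Section 4 treats transportability, and Section 5 discusses what remains open. The regularity conditions and all proofs are in the Appendix.

## 2 Methodology

### 2.1 Notation

Let $T$ be the failure time, $U\le\tau<\infty$ the censoring time and $Z$ the covariate vector. Let $C$ and $C^*$ be the true and recorded causes, with values in $\{1,\dots,k\}$. We observe $n$ independent copies of $(X,\Delta_1^*,\dots,\Delta_k^*,Z)$, where $X=\min(T,U)$ and $\Delta_j^*=1(T\le U,C^*=j)$. Put
$$N_j(t)=\Delta_j^*1(X\le t),\qquad Y(t)=1(X\ge t),\qquad \mathcal T=\{t\in[0,\tau]:P(U\ge t)>0\}.$$
The hazard of true cause $h$ is $\lambda_h(t)\exp(\beta_h^Tz)$. The vector $\lambda=(\lambda_1,\dots,\lambda_k)^T$ is nonnegative and integrable, and $\Lambda(t)=\int_0^t\lambda$. Integrals without limits are over $[0,\tau]$.

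### 2.2 Misclassification probabilities

Let $\pi_{jh}(t,z;\gamma)=P(C^*=j\mid C=h,T=t,Z=z)$. Write $\psi=(\beta,\gamma)\in\Psi=\mathcal B\times\Gamma$ and $\theta=(\psi,\lambda)$, with true value $\theta_0$. The hazard of recorded cause $j$ is $a_j^T\lambda$, where
$$a_j(t,z;\psi)=\big(\pi_{j1}e^{\beta_1^Tz},\dots,\pi_{jk}e^{\beta_k^Tz}\big)^T .$$
We write $\dot a_j=\partial a_j^T/\partial\psi$.

An independent validation study of size $n'$ supplies an estimate $\hat\gamma_{n'}$ and its estimated variance matrix $\hat\Omega_{n'}$. In that case $\Gamma_n$ consists of the point of $\Gamma$ nearest to $\hat\gamma_{n'}$, and $\Gamma_0=\{\gamma_0\}$. We also allow $n'=0$, in which case $\Gamma_n=\Gamma_0=\Gamma$ and all terms involving the external study are omitted. Known probabilities are covered by deleting $\gamma$ from $\psi$.

### 2.3 Estimation approach

The log-likelihood is
$$\ell_n(\theta)=\sum_{i=1}^n\Big[\sum_j\Delta_{ij}^*\log\{a_j(X_i,Z_i;\psi)^T\lambda(X_i)\}-\sum_h\Lambda_h(X_i)e^{\beta_h^TZ_i}\Big].$$
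The sieve estimator of [3] takes $\Lambda_h=e^{\phi_h}$ and $\lambda_h=\phi_h'e^{\phi_h}$, where $\phi_h$ is a spline with increasing B-spline coefficients. It maximizes $\ell_n$ over these splines and $\psi\in\mathcal B\times\Gamma_n$. Since the sieve is not compact, we accept any point within $1$ of the supremum.

To describe our estimator, define for an array $f=\{f_j(t,z)\}_{j=1}^k$
$$\mathsf E_t[f]=E_0\Big\{Y(t)\sum_jf_j(t,Z)\Big\},\qquad \mathbb P_n\!\int f\,dN=\frac1n\sum_{i,j}\int f_j(t,Z_i)\,dN_{ij}(t).$$
Let $\hat{\mathsf E}_t$ be the sample version of $\mathsf E_t$. For a working hazard value $\xi\in(0,\infty)^k$, put, with $0/0=0$,
$$w_j=\frac{a_j}{a_j^T\xi},\quad s_j=\frac{\dot a_j\xi}{a_j^T\xi},\quad G=\mathsf E_t[wa^T],\quad F=\mathsf E_t[sa^T],\quad g_j=s_j-FG^{-1}w_j .$$
Let $H$ be the value of $G$ at $\xi=\mathbf 1=(1,\dots,1)^T$. At $\psi_0$, define
$$J(t,\xi)=\mathsf E_t[gg^Ta^T\xi],\qquad \mathcal I=\int J\{t,\lambda_0(t)\}\,dt .$$
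The matrix $\mathcal I$ is the efficient information of the main study. Since $g$ is a weighted least squares residual,
$$\mathsf E_t[ga^T]=0,\qquad v^TJ(t,\xi)v=\min_{x\in\mathbb R^k}\mathsf E_t\Big[\frac{(v^T\dot a\xi-x^Ta)^2}{a^T\xi}\Big].\tag{1}$$
The first identity holds for every $\xi$. A poor working hazard therefore affects the variance but causes no bias.

Choose $m\to\infty$ and $\epsilon\to0$ with $m/\epsilon=n^{o(1)}$, for example $m=1/\epsilon=\lceil\log n\rceil$. Divide $(0,\tau]$ into $m$ equal cells $B$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
$$\omega=\chi(\det H/\epsilon),\qquad q_j=\omega g_j,\qquad p_j=\omega G^{-1}w_j ,$$
with $q_j=p_j=0$ when $\omega=0$. A hat on these quantities means that $\hat{\mathsf E}_t$ replaces $\mathsf E_t$.

**Algorithm 1 (Efficient estimation).**

1. *Starting value.* Let $O_1$ be the whole covariate space, and let $O_2,O_3,\dots$ list the rational boxes. Over $\psi\in\mathcal B\times\Gamma_n$ and $\lambda\ge0$ constant on cells, let $(\check\psi,\check\lambda)$ minimize, to within $1/n$,
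$$Q_n(\psi,\lambda)=\sum_{l\ge1}2^{-l}\sum_{j,B}\Big|\frac1n\sum_i1(Z_i\in O_l)\int_B\{dN_{ij}-Y_i\,a_j(t,Z_i;\psi)^T\lambda\,dt\}\Big| .$$
2. *Root-$n$ correction.* With $b_j=\operatorname{vec}(\dot a_j)/(a_j^T\mathbf 1)$, put
$$\hat f_j=\det(\hat H)\,b_j-\hat{\mathsf E}_t[ba^T]\operatorname{adj}(\hat H)\,a_j/(a_j^T\mathbf 1),\qquad R_n(t;\psi)=\mathbb P_n\!\int_0^t\hat f\,dN,$$
$$\mathcal C_n(\psi)=\sup_t|R_n(t;\psi)|+\min\{1,(n'/n)^{1/2}\}\,|\gamma-\hat\gamma_{n'}| .$$
Let $\tilde\psi$ minimize $\mathcal C_n(\psi)+\epsilon|\psi-\check\psi|$ over $\Psi$.
3. *Weights.* On each cell $B$, set $\hat\xi=\epsilon\mathbf 1+\{|B|^{-1}\mathbb P_n\int_B\hat p(\tilde\psi,\mathbf 1)\,dN\}_+$, taking positive parts componentwise.
4. *One step.* With $\hat q=\hat q(\tilde\psi,\hat\xi)$ and $\psi^{e}=(0,\hat\gamma_{n'})$, compute
$$\hat{\mathcal I}=\mathbb P_n\!\int\hat q\hat q^TdN,\qquad \hat W=n^{-1}\operatorname{diag}(0,\hat\Omega_{n'}^{-1}),\qquad \hat\Sigma=(\hat{\mathcal I}+\hat W)^{-1},$$
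$$\hat\psi=\tilde\psi+\hat\Sigma\Big\{\mathbb P_n\!\int\hat q\,dN+\hat W(\psi^{e}-\tilde\psi)\Big\}.$$
5. *Cumulative hazards.* Set $\hat\Lambda(t)=\mathbb P_n\int_0^t\hat p(\hat\psi,\hat\xi)\,dN$.

Step 1 enters the theory only through its consistency. For the results at a fixed $\theta_0$, it can be replaced by the sieve estimator whenever Theorem 1(b) applies.

## 3 Consistency and efficiency of the proposed estimator

The first condition says that no other parameter produces the same observed hazards.

**(ID)** If $\psi\in\mathcal B\times\Gamma_0$ and $\lambda\ge0$ satisfy $\mathsf E_t[\,|a(\psi)^T\lambda-a(\psi_0)^T\lambda_0|\,]=0$ for almost all $t$, then $\psi=\psi_0$ and $\lambda=\lambda_0$ almost everywhere.

For $\delta>0$ and $K>1$, let $\mathcal N(\delta,K)$ be the set of $\theta$ with
$$|\psi-\psi_0|+\sup_t|\Lambda(t)-\Lambda_0(t)|\le\delta,\qquad K^{-1}\le\lambda_h/\lambda_{0,h}\le K\quad(h=1,\dots,k).$$
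A sequence of true values $\theta_n$ is *admissible* if $\theta_n\in\mathcal N(\delta_n,K)$ for some $K$ and some $\delta_n\to0$. The constant sequence is admissible. So is $\lambda_{n,h}(t)=\lambda_{0,h}(t)\{1+\tfrac12\sin(u_{n,h}t)\}$ for any $u_{n,h}\to\infty$.

**Theorem 1.** *Assume conditions C1–C3 of the Appendix, and that either $n'=0$ or $\hat\gamma_{n'}\to_p\gamma_0$.*

*(a) Under (ID), along every admissible sequence and for every $t\in\mathcal T$,*
$$|\check\psi-\psi_0|+\sup_{s\le t}|\check\Lambda(s)-\Lambda_0(s)|\to_p0 .$$

*(b) Assume (ID) and $\int|\lambda_0|^{1+\sigma}<\infty$ for some $\sigma>0$. Let the splines have fixed order at least $2$ and at most $\nu_n$ simple nonrandom knots, with mesh tending to zero and $\nu_n\log^2n=o(n)$. Then, under $\theta_0$, the conclusion of (a) holds for the sieve estimator of [3].*

*(c) If (ID) fails, no estimator is consistent both at $\theta_0$ and at a parameter that violates it.*

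Part (b) allows $n^\nu$ knots for every $0<\nu<1$. The theorem in [3] uses an $L_2$ metric for $\phi=\log\Lambda$ and assumes that $\phi_0$ is bounded on $[0,\tau]$. This cannot hold literally, because $\Lambda_0(0)=0$. Our conclusion gives uniform convergence of the estimated $\phi$ on compact subsets of $(0,\tau)$.

Now let $n'/n\to\kappa\in[0,\infty]$, and let $\Omega$ be the asymptotic variance of $\sqrt{n'}(\hat\gamma_{n'}-\gamma_0)$. The second condition is the following.

**(NS)** If $\kappa=0$, then $\mathcal I$ is nonsingular. If $\kappa>0$, then its block $\mathcal I_{\beta\beta}$ is nonsingular.

Under (NS), put
$$\Sigma=\{\mathcal I+\kappa\operatorname{diag}(0,\Omega^{-1})\}^{-1}\ \ (\kappa<\infty),\qquad \Sigma=\operatorname{diag}(\mathcal I_{\beta\beta}^{-1},0)\ \ (\kappa=\infty),\tag{2}$$
and let $\mathbb Z\sim N(0,\Sigma)$. In statements about lower bounds and efficiency, the external summary is taken to be exactly $N(\gamma,\Omega/n')$.

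**Theorem 2.** *Assume C1–C4 and (ID). In (a)–(c), assume also (NS).*

*(a) Under $\theta_0$, and along every admissible sequence with $\int|\lambda_n-\lambda_0|\to0$,*
$$\sqrt n(\hat\psi-\psi_n)\rightsquigarrow N(0,\Sigma),\qquad \hat\Sigma\to_p\Sigma .$$
*Thus $\hat\psi$ is regular, and it attains the convolution bound.*

*(b) Along an arbitrary admissible sequence, every subsequence has a further subsequence on which the two limits in (a) hold with a nonrandom $\Sigma'\le\Sigma$ in place of $\Sigma$. The block $\Sigma'_{\beta\beta}$ is nonsingular. Hence Wald regions for $\beta$ have their nominal asymptotic level along all admissible sequences.*

*(c) Let $\mathcal L\ge0$ be bounded, continuous and symmetric, with convex sublevel sets. For every $K>1$,*
$$\lim_{\delta\downarrow0}\limsup_n\sup_{\theta\in\mathcal N(\delta,K)}E_\theta\,\mathcal L\{\sqrt n(\hat\psi-\psi)\}=E\mathcal L(\mathbb Z).$$
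*For any estimator and any $\delta>0$, the lower limit of the corresponding maximal risk is at least $E\mathcal L(\mathbb Z)$.*

*(d) If (NS) fails, then every estimator $\psi^*$ satisfies, for all $A,\delta>0$ and $K>1$,*
$$\liminf_n\sup_{\theta\in\mathcal N(\delta,K)}P_\theta\{\sqrt n|\psi^*-\psi|\ge A\}\ge1/2 .$$

Updating $\gamma$ in Step 4 improves the precision. Let $D=\mathcal I_{\beta\beta}^{-1}\mathcal I_{\beta\gamma}$ and $\mathcal I_{\gamma\cdot\beta}=\mathcal I_{\gamma\gamma}-\mathcal I_{\gamma\beta}D$. For $0<\kappa<\infty$,
$$\Sigma_{\beta\beta}=\mathcal I_{\beta\beta}^{-1}+D(\mathcal I_{\gamma\cdot\beta}+\kappa\Omega^{-1})^{-1}D^T .$$
Freezing $\gamma$ at $\hat\gamma_{n'}$ in the same estimating equation gives $\mathcal I_{\beta\beta}^{-1}+\kappa^{-1}D\Omega D^T$. This is at least as large, and it diverges as $\kappa\to0$ unless $D=0$.

**Theorem 3.** *Assume C1–C4, (ID) and (NS), and let $\det H(t;\psi_0)$ be bounded away from zero on $[0,t_1]$. Along the sequences of Theorem 2(a), jointly with the limit there and uniformly on $[0,t_1]$,*
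$$\sqrt n(\hat\Lambda-\Lambda_n)\rightsquigarrow\mathbb W-\mathsf A\mathbb Z,\qquad \mathsf A(t)=\int_0^tG^{-1}F^Tds .$$
*Here $\mathbb W$ is a Gaussian martingale, independent of $\mathbb Z$, with variance $\int_0^tG^{-1}ds$, and $G,F$ are evaluated at $\psi_0$ and $\xi=\lambda_0(s)$. The estimator $\hat\Lambda$ and the plug-in cumulative incidence functions are efficient on $[0,t_1]$.*

The conditions are easy to verify through the matrix $\Pi=[\pi_{jh}(t,z;\gamma_0)]$.

**Proposition 1.** *Assume C1–C3 and $\Gamma_0=\{\gamma_0\}$. If $\Pi$ is invertible almost everywhere and $\operatorname{var}(Z\mid U>0)$ is nonsingular, then (ID) holds and $\mathcal I_{\beta\beta}$ is nonsingular. If $\Pi^{-1}$ is also bounded, the condition on $H$ in Theorem 3 holds for every $t_1\in\mathcal T$.*

The assumption $\pi_{jj}\ge c_0>1/2$ of [3] implies that $\Pi^{-1}$ is bounded, but it is much stronger. In the application in [3], the fitted logit of $\pi_{12}$ is positive for a woman of average age early in treatment, so $\pi_{22}<1/2$ there. Nevertheless, $\det\Pi=1-\pi_{12}$ is positive throughout.

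## 4 Sensitivity analysis

Balanos et al. [3] allow the main study's misclassification logit to differ from the external one by a sensitivity parameter $\eta$, which they vary over a grid. In their logistic model, this parameter can usually be estimated. Let $k=2$ and
$$\pi_{11}=1,\qquad \operatorname{logit}\pi_{12}(t,z)=\alpha^T\varphi(t)+\zeta^Tz,\qquad\gamma=(\alpha,\zeta).$$
The components of $\varphi$ are bounded and linearly independent in $L_1[0,\tau]$, and the first is $1$. We drop the subscript $0$ from the true values.

**Proposition 2.** *Assume C1–C3 and $n'=0$. Suppose that, for each $t<\tau$, the support of $Z$ given $U\ge t$ has an interior point. Then (ID) holds and $\mathcal I$ is nonsingular, except in the following two cases:*

*(i) $\zeta=0$ and $\beta_1=\beta_2$;*

*(ii) $\zeta=\beta_2-\beta_1\ne0$ and $\lambda_2/\lambda_1=\exp(\alpha^T\varphi)$ almost everywhere.*

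*In both cases (ID) fails, provided $\Psi$ contains the alternative exhibited in the proof.*

Outside these cases, Theorem 2 with $n'=0$ gives a root-$n$ estimator $\hat\gamma$ from the main study alone. The difference between its intercept and the external intercept estimates $\eta$. Because the studies are independent, under transportability
$$(\hat\gamma-\hat\gamma_{n'})^T(\hat\Sigma_{\gamma\gamma}/n+\hat\Omega_{n'})^{-1}(\hat\gamma-\hat\gamma_{n'})\rightsquigarrow\chi^2_{\dim\gamma}.$$
The statistic diverges under any fixed discrepancy in $\gamma$. As in misclassified binary regression [14], this identification rests on the functional form of the model, so the test also responds to misspecification.

## 5 Discussion

Identifiability determines whether consistent estimation is possible, and nonsingular information then determines whether root-$n$ estimation is possible. Roughness of the baseline hazards carries no first-order cost, for two reasons. The estimating equation is unbiased for every choice of weights. Moreover, the information is convex in the hazard, so oscillations cannot reduce it below the information of their average.

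Some questions remain. We prove consistency, but no limit law, for the spline estimator itself, and we do not study the bootstrap of [3]. Algorithm 1 needs neither. When $n'\to\infty$, $n'=o(n)$ and $\mathcal I$ is singular, Theorem 2(d) rules out the root-$n$ rate. If $\mathcal I_{\beta\beta}$ is nonsingular, applying Theorem 2 to a subsample of size $n'$ gives the rate $\sqrt{n'}$, but we have not determined the optimal rate. Finally, our results are asymptotic, and we report no simulations or data analysis.

## Appendix

### Regularity conditions and preliminaries

- **C1.** $Z$ is bounded, and $U$ is independent of $(T,C,C^*)$ given $Z$. The law of $(U,Z)$ does not depend on $\theta$, and $\mathcal T\supset[0,\tau)$.
- **C2.** $\mathcal B$ is compact, and $\Gamma$ is compact and convex. Each $\pi_{jh}$ is measurable in $(t,z)$ and three times continuously differentiable in $\gamma$. Its derivatives up to order three are bounded in absolute value by a constant times $\pi_{jh}$.
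- **C3.** Each $\lambda_{0,h}$ is integrable and positive almost everywhere.
- **C4.** $\psi_0$ is interior to $\Psi$, and $n'/n\to\kappa\in[0,\infty]$. Either $n'=0$, or $n'\to\infty$ and, along every admissible sequence, $\sqrt{n'}(\hat\gamma_{n'}-\gamma_n)\rightsquigarrow N(0,\Omega)$ and $n'\hat\Omega_{n'}\to_p\Omega$, with $\Omega$ positive definite.

Condition C2 holds for logit and multinomial logit models with bounded regressors, including models with structural zeros.

We write $\lesssim$ for inequality up to a constant, and UI for uniformly integrable. By C1 and C2, the zero set of $a_{jh}$ does not depend on $\psi$, and $\log a_{jh}$ is uniformly Lipschitz in $\psi$ off that set. For $x\ge0$ we have $|\dot a_jx|\lesssim a_j^Tx$, and $\sum_ja_j^Tx$ is comparable to $|x|$.

A bar denotes averaging over cells. This operation is a contraction of $L_1$, satisfies $\int\bar uv=\int u\bar v$, and gives $\bar u\to u$ in $L_1$ for each fixed $u$.

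Along an admissible sequence, $\lambda_n\le K\lambda_0$ and $\Lambda_n\to\Lambda_0$, so $\lambda_n\to\lambda_0$ weakly in $L_1$. The ratio of the conditional at-risk probabilities under $\theta_n$ and $\theta_0$ tends to one uniformly. We write $\mathsf E_{n,t}$ for $\mathsf E_t$ under $\theta_n$.

Let $M_{ij}=N_{ij}-\int_0^\cdot Y_ia_j(\psi_n)^T\lambda_n$. For any integrand $f$,
$$\mathbb P_n\!\int_0^tf\,dN=\mathbb P_n\!\int_0^tf\,dM+\int_0^t\hat{\mathsf E}_s[fa(\psi_n)^T]\lambda_n\,ds.\tag{3}$$
For predictable $f$, Doob's inequality gives
$$E\sup_t\Big|\mathbb P_n\!\int_0^tf\,dM\Big|^2\lesssim n^{-1}\sup_tE\sup_{j,z}|f_j(t,z)|^2.\tag{4}$$

Condition (ID) implies that $\det H(t;\psi_0)>0$ almost everywhere. Otherwise, choose a measurable unit null vector $x(t)$ where $H$ is singular, and put $x=0$ elsewhere. Then $\lambda_0+x\min_h\lambda_{0,h}$ is nonnegative and yields the same observed hazards as $\lambda_0$.

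### Proof of Theorem 1

Put $c_{lj}(t;\psi)=E_0\{1(Z\in O_l)Y(t)a_j(t,Z;\psi)\}$. These functions are bounded and uniformly Lipschitz in $\psi$.

**Lemma 1.** *Assume (ID). Let $\psi_n'\in\Psi$ and $\lambda_n'\ge0$ be nonrandom, with $\operatorname{dist}(\gamma_n',\Gamma_0)\to0$. Suppose that, for all $t\in\mathcal T$, the sequence $\lambda_n'$ is UI on $[0,t]$ and*
$$\int_0^tc_{lj}(\psi_n')^T\lambda_n'\to\int_0^tc_{lj}(\psi_0)^T\lambda_0\qquad\text{for all }l,j.$$
*Then $\psi_n'\to\psi_0$ and $\Lambda_n'\to\Lambda_0$ uniformly on each such $[0,t]$.*

*Proof.* By the Dunford–Pettis theorem, every subsequence has a further one along which $\psi_n'\to\psi\in\mathcal B\times\Gamma_0$ and $\lambda_n'\to\lambda\ge0$ weakly in each $L_1[0,t]$. Then $c_{lj}(\psi)^T\lambda=c_{lj}(\psi_0)^T\lambda_0$ almost everywhere for all $l,j$. Boxes determine finite signed measures, so (ID) gives $(\psi,\lambda)=\theta_0$. Pointwise convergence of monotone functions to a continuous limit is uniform. ∎

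We apply the lemma to random sequences by passing to almost surely convergent subsequences.

**Part (a).** Let $\hat c_{lj}$ be the sample version of $c_{lj}$. Chebyshev's inequality on a finite net of $\Psi$ gives $\sup_tE\sup_\psi|\hat c_{lj}-c_{lj}|\to0$. We may therefore replace $\hat c_{lj}$ by $c_{lj}$ in integrals against UI sequences. With $c=c_{lj}(\cdot;\psi_0)$, we also have
$$\sum_B\Big|\frac1n\sum_i1(Z_i\in O_l)N_{ij}(B)-\int_Bc^T\lambda_n\Big|=O_p(m/\sqrt n)+o(1),\tag{5}$$
$$\sum_B\Big|\int_Bc^T(\lambda_n-\bar\lambda_n)\Big|\le\int|c-\bar c|\,|\lambda_n|\to0 .$$
Evaluate $Q_n$ at $\bar\lambda_n$, $\beta_n$ and the point of $\Gamma_n$ nearest to $\gamma_n$. The sum over $j,B$ tends to zero for each $l$ and is bounded uniformly in $l$. Hence $Q_n(\check\psi,\check\lambda)\to_p0$.

Fix $t\in\mathcal T$. On the cells meeting $[0,t]$, the proportion at risk is bounded below with probability tending to one. The term $l=1$ of $Q_n$, together with (5), then gives $|\check\lambda|\lesssim|\bar\lambda_0|+e_n$ on these cells, where $\int e_n\to_p0$. This provides the uniform integrability in Lemma 1. Summing the terms of $Q_n$ over the cells to the left of $t$ provides its other hypothesis, since the last partial cell is negligible.

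**Part (b).** *Step 1: an envelope.* Suppose $\sum_{i,h}\Lambda_h(X_i)e^{\beta_h^TZ_i}>4n$. Subtracting $\log2$ from every $\phi_h$ stays within the sieve and raises $\ell_n$ by more than $2n-n\log2>1$. We may thus restrict attention to sieve points with
$$\mathbb P_n|\Lambda(X)|\lesssim1,\tag{6}$$
where $\mathbb P_n$ is the sample mean. For these points, $|\Lambda(\max_iX_i)|\lesssim n$.

Let $\varrho=n^{-3(1+\sigma)/\sigma}$. By Hölder's inequality, the integral of $|\lambda_0|$ over any interval of length $\varrho$ is $O(n^{-3})$. So, with probability tending to one, no failure time lies within $\varrho$ of a knot.

With $S(t)=P_0(X\ge t)$, the expected number of failures $i$ for which $X_i+\varrho>\max_{i'}X_{i'}$ is at most a constant times
$$\int nS(t+\varrho)e^{-(n-1)S(t+\varrho)}|\lambda_0(t)|\,dt+nE_0\int_{(X-\varrho)_+}^X|\lambda_0| .$$
The first term tends to zero by dominated convergence, and the second is $O(n^{-2})$.

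Outside these exceptional events, $\phi_h$ is a nondecreasing polynomial on $[X_i,X_i+\varrho]$ for each failure $i$. Markov's inequality for the derivative of a polynomial yields
$$\lambda_h(X_i)\lesssim\varrho^{-1}e^{\phi_h(X_i)}\{\phi_h(X_i+\varrho)-\phi_h(X_i)\}\le\varrho^{-1}\Lambda_h(X_i+\varrho)\lesssim n/\varrho .$$

*Step 2: a finite approximating set.* Fix $\delta\in(0,1)$. Put $y_l=\delta(1+\delta)^l$, and let $y^*$ be the first of these levels above $n^2/\varrho$. Set $\lambda_h^\flat=\min(\lambda_h,y^*)$ and $\Lambda^\flat=\int_0^\cdot\lambda^\flat$. By Step 1, $\lambda^\flat=\lambda$ at all failure times for large $n$.

Between knots, $\lambda_h'=(\phi_h''+\phi_h'^2)e^{\phi_h}$ changes sign a bounded number of times. Hence $\{\lambda_h>y_l\}$ is a union of $O(\nu_n)$ intervals. Enlarge these intervals to a grid of mesh $(y^*)^{-2}$, call the resulting set $E_{hl}$, and put
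$$\lambda_h^\circ=y_0+\sum_{l:\,y_l<y^*}(y_{l+1}-y_l)1_{E_{hl}} .$$
Then
$$\lambda_h^\flat\le\lambda_h^\circ\le(1+\delta)\lambda_h^\flat+\delta+e_h,\qquad \int e_h\lesssim\nu_n/y^*\to0 .$$
Let $\psi^\circ$ be the point nearest to $\psi$ in a fixed finite $\delta$-net of $\Psi$, and let $\Lambda^\circ=\int_0^\cdot\lambda^\circ$. There are $O(\log n)$ levels. Thus $\theta^\circ=(\psi^\circ,\lambda^\circ)$ ranges over a nonrandom set of cardinality $\exp\{O(\nu_n\log^2n)\}=e^{o(n)}$.

Compare the two parts of the log-likelihood, using (6) and the Lipschitz property of $\log a_{jh}$. For positive constants $c_1,c_2$ not depending on $\delta$,
$$n^{-1}\ell_n(\theta)\le n^{-1}\ell_n(\theta^\circ)+c_1\delta-c_2\,\mathbb P_n|\Lambda(X)-\Lambda^\flat(X)|.\tag{7}$$
In particular, the supremum over the sieve is finite.

Let $1-\mathsf h^2(\theta^\circ)$ be the Hellinger affinity between one observation under $\theta^\circ$ and under $\theta_0$. Then $E_0\exp[\{\ell_n(\theta^\circ)-\ell_n(\theta_0)\}/2]\le e^{-n\mathsf h^2(\theta^\circ)}$. By Markov's inequality and a union bound, with probability tending to one,
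$$\ell_n(\theta^\circ)-\ell_n(\theta_0)\le-2n\mathsf h^2(\theta^\circ)+\delta n\qquad\text{for all }\theta^\circ.\tag{8}$$

*Step 3: a good sieve point.* Let $\lambda^*$ be bounded and bounded away from zero. By the log-sum inequality,
$$n^{-1}E_0\{\ell_n(\theta_0)-\ell_n(\psi_0,\lambda^*)\}\lesssim\sum_h\int\{\lambda_{0,h}\log(\lambda_{0,h}/\lambda_h^*)-\lambda_{0,h}+\lambda_h^*\}.$$
Truncating $\lambda_0$ above and below, and then smoothing, gives a smooth positive $\lambda^*$ for which the right side is below $\delta$.

The function $\phi_h^*=\log(\delta+\int_0^\cdot\lambda_h^*)$ is smooth and has a positive derivative. Its Schoenberg spline, whose coefficients are the values of $\phi_h^*$ at the knot averages [15], belongs to the sieve. This spline and its derivative converge uniformly to $\phi_h^*$ and its derivative. Indeed, the derivative of the spline is a convex combination of nearby difference quotients of $\phi_h^*$.

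Replacing $\gamma_0$ by the nearest point of $\Gamma_n$ changes $\ell_n$ by $o_p(n)$. The law of large numbers now shows that the sieve estimator satisfies $\ell_n\ge\ell_n(\theta_0)-O(\delta)n$ with probability tending to one.

*Step 4: conclusion.* Let $\theta$ be the sieve estimator. Step 3, (7) and (8) give
$$\mathsf h^2(\theta^\circ)+\mathbb P_n|\Lambda(X)-\Lambda^\flat(X)|\lesssim\delta .$$
The function $\Lambda-\Lambda^\flat$ is nonnegative and nondecreasing. Together with (6), this shows that for each $t\in\mathcal T$ we have $\sup_{[0,t]}|\Lambda-\Lambda^\circ|\lesssim\delta$ and $|\Lambda^\circ(t)|\lesssim1$. Now let $\delta\to0$ sufficiently slowly. The law under $\theta^\circ$ then converges to the true law in total variation, in probability.

Write $r_j=a_j^T\lambda$ and $y=P(X\ge s\mid Z=z)$, so that $yr_j$ is the density of recorded failures of type $j$. On $[0,t]$ we have $y_0\lesssim y^\circ$, and hence
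$$y_0|r_j^\circ-r_{0,j}|\lesssim|y^\circ r_j^\circ-y_0r_{0,j}|+r_{0,j}|y^\circ-y_0| .$$
It follows that $\int_0^t\mathsf E_s[|r^\circ-r_0|]\,ds\to_p0$. Also $|\lambda^\circ|\lesssim|\lambda_0|+\mathsf E_s[|r^\circ-r_0|]$ on $[0,t]$. Both hypotheses of Lemma 1 hold for $\theta^\circ$, which proves (b).

**Part (c).** The two parameters give the same law to the main sample. If there is a validation study, they also share the same $\gamma$. ∎

### Proof of Theorem 2

Fix an admissible sequence. In Steps 1–4 we assume (NS).

*Step 1: $\tilde\psi$ is root-$n$ consistent.* The function $\hat f$ and its first two derivatives in $\psi$ are bounded, and they are predictable for fixed $\psi$. Since $\operatorname{adj}(\hat H)\hat H=\det(\hat H)\,\mathrm{Id}$, we have $\hat{\mathsf E}_t[\hat f(\psi)a(\psi)^T]=0$, even when $\hat H$ is singular.

In (3) we may therefore replace $a(\psi_n)$ by $a(\psi_n)-a(\psi)$. Expand both terms about $\psi_n$, and apply (4) to $\hat f(\psi_n)$ and its derivative. Uniformly in $t$ and $v=\psi-\psi_n$,
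$$R_n(t;\psi)=-\{\mathsf R(t)+o_p(1)\}v+O_p(n^{-1/2}+|v|^2),\qquad \mathsf R(t)=\int_0^t\mathsf E_s[f(\dot a\lambda_0)^T]\,ds,\tag{9}$$
where $f$ is the population version of $\hat f$ at $\theta_0$. To obtain $\mathsf R$, note that the coefficients multiplying $\lambda_n$ are bounded and converge in mean at each $s$, while $\lambda_n\le K\lambda_0$ and $\lambda_n\to\lambda_0$ weakly.

Suppose $\mathsf R(\cdot)v=0$, and put $u_j=v^T\dot a_j\lambda_0$. Then $\mathsf E_t[fu]=0$ for almost all $t$. Take the linear combination of the components of $f$ that turns $b_j$ into $u_j/(a_j^T\mathbf 1)$. This gives
$$\det H\cdot\min_x\mathsf E_t\big[(u-x^Ta)^2/(a^T\mathbf 1)\big]=0 .$$
Since $\det H>0$ almost everywhere, (1) gives $v^T\mathcal Iv=0$. By (NS), the seminorm $\sup_t|\mathsf R(t)v|+\min(1,\kappa^{1/2})|v_\gamma|$ is therefore a norm, and so is at least $c|v|$ for some $c>0$.

Now $\mathcal C_n(\psi_n)=O_p(n^{-1/2})$. The definition of $\tilde\psi$ gives
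$$|\tilde\psi-\check\psi|\le\mathcal C_n(\psi_n)/\epsilon+|\psi_n-\check\psi|=o_p(1),\qquad \mathcal C_n(\tilde\psi)\le\mathcal C_n(\psi_n)+\epsilon|\tilde\psi-\psi_n| .$$
So $\tilde\psi$ is consistent, and (9) gives $\mathcal C_n(\tilde\psi)\ge\{c-o_p(1)\}|\tilde\psi-\psi_n|-O_p(n^{-1/2})$. Hence $\tilde\psi-\psi_n=O_p(n^{-1/2})$.

*Step 2: the estimated weights can be replaced by nonrandom ones.* Let $L$ denote a constant times a fixed power of $m/\epsilon$, which may change from line to line. Thus $L=n^{o(1)}$.

Let $\xi\in[\epsilon,m^2]^k$. We have $G\ge H/\max_h\xi_h$, so $\|G^{-1}\|\le L$ wherever $\det H\ge\epsilon$. The same is true of the sample versions, and along the segment joining sample and population values. Consequently $\hat q$, $\hat p$ and their first two derivatives in $(\psi,\xi)$ are bounded by $L$. Also, $\omega$, $q$ and $p$ are $L$-Lipschitz in $(H,G,F)$ along that segment.

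Let $\omega_n$ be $\omega$ computed with $\mathsf E_{n,t}$ at $\psi_n$, and define the nonrandom step function
$$\xi_n=\epsilon\mathbf 1+\overline{\omega_n\lambda_n}.$$
Its components lie in $[\epsilon,O(m)]$. Let $q_n,p_n$ be computed with $\mathsf E_{n,t}$ at $(\psi_n,\xi_n(t))$, and let $e$ stand for $q$ or $p$. The entries of $\hat H,\hat G,\hat F$ are means of independent variables bounded by $L$. Hence, uniformly in $t$,
$$E|\hat\omega(\psi_n)-\omega_n|^2+E\sup_{j,z}|\hat e(\psi_n,\xi_n)-e_n|^2\le L/n.\tag{10}$$

Since $\hat{\mathsf E}_t[\hat pa^T]=\hat\omega\,\mathrm{Id}$, Step 1 together with (3), (4) and (10) gives
$$\mathbb P_n\!\int_B\hat p(\tilde\psi,\mathbf 1)\,dN=\int_B\omega_n\lambda_n+O_p(L/\sqrt n)$$
uniformly in $B$. Thus $\sup_t|\hat\xi-\xi_n|=O_p(L/\sqrt n)$.

Let $\psi^\sharp$ be any estimator with $\psi^\sharp-\psi_n=O_p(n^{-1/2})$, and write $\hat e=\hat e(\psi^\sharp,\hat\xi)$. We claim that, uniformly in $t$,
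$$\begin{aligned}\mathbb P_n\!\int_0^t\hat e\,dN={}&\mathbb P_n\!\int_0^te_n\,dM+\int_0^t\hat{\mathsf E}_s[\hat e\,a(\psi^\sharp)^T]\lambda_n\,ds\\&-\int_0^t\mathsf E_{n,s}[e_n(\dot a\lambda_n)^T]\,ds\,(\psi^\sharp-\psi_n)+O_p(L/n).\end{aligned}\tag{11}$$

To prove this, start from (3). In the $dM$ term, expand $\hat e$ about $(\psi_n,\xi_n)$ in its $\dim\psi+km$ parameters. Each linear term is an estimation error of order $L/\sqrt n$ times a martingale with a predictable integrand bounded by $L$. By (4), these terms sum to $O_p(L/n)$. The quadratic remainder is also $O_p(L/n)$, because the averaged $M$ has bounded total variation. By (4) and (10), replacing $\hat e(\psi_n,\xi_n)$ by $e_n$ contributes a further $O_p(L/n)$.

In the $ds$ term, expand $a(\psi_n)-a(\psi^\sharp)$ to first order. Replacing its coefficient by the population value changes the coefficient by $O_p(L/\sqrt n)$. This proves (11).

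For $e=q$, the second term on the right of (11) vanishes by the sample version of (1). Define
$$S_n=\sqrt n\,\mathbb P_n\!\int q_n\,dM,\quad D_n=\int\mathsf E_{n,t}[q_n(\dot a\lambda_n)^T]\,dt,\quad V_n=\int\mathsf E_{n,t}[q_nq_n^Ta^T\lambda_n]\,dt .$$
The same bounds then give
$$\mathbb P_n\!\int\hat q\,dN=n^{-1/2}S_n-D_n(\tilde\psi-\psi_n)+O_p(L/n),\qquad \hat{\mathcal I}=V_n+O_p(L/\sqrt n).\tag{12}$$

*Step 3: the limiting information.* Let $\mathcal I_n=\int J\{t,\xi_n(t)\}\,dt$.

**Lemma 2.** *The sequence $\mathcal I_n$ is bounded, $D_n-\mathcal I_n\to0$ and $V_n-\mathcal I_n\to0$. Every limit point $\mathcal I'$ of $\mathcal I_n$ satisfies $\mathcal I'\ge\mathcal I$. If $\lambda_n\to\lambda_0$ in $L_1$, then $\mathcal I_n\to\mathcal I$.*

*Proof.* For $x\ge0$, let $\Phi(t,\xi)[x]$ denote either $\mathsf E_t[g(\xi)(\dot ax)^T]$ or $\mathsf E_t[g(\xi)g(\xi)^Ta^Tx]$. Both are linear in $x$, and by (1) both equal $J(t,\xi)$ at $x=\xi$.

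The variational formula in (1) gives $\|J(t,\xi)\|\lesssim|\xi|$. We also have $a^Tx\le(\sum_hx_h/\xi_h)\,a^T\xi$ and $|g||\dot ax|\lesssim(1+|g|^2)a^Tx$. Therefore
$$\|\Phi(t,\xi)[x]\|\lesssim|\xi|\sum_hx_h/\xi_h.\tag{13}$$
This bound does not involve $G^{-1}$, and it also holds under $\theta_n$. The integrands of $D_n$ and $V_n$ are thus bounded by a constant times
$$u_n=|\xi_n|\sum_h\omega_n\lambda_{n,h}/\xi_{n,h}.$$

We first show that $u_n$ is UI. Define $\xi_n^0$ and $u_n^0$ like $\xi_n$ and $u_n$, with $\lambda_0$ in place of $\lambda_n$ but the same $\omega_n$. Then $K^{-1}\xi_n^0\le\xi_n\le K\xi_n^0$ and $u_n\le K^3u_n^0$. Since $\det H>0$ almost everywhere, $\omega_n\to1$ almost everywhere. Hence $\xi_n^0\to\lambda_0$ in $L_1$, and $u_n^0\to k|\lambda_0|$ in measure. Integrating cell by cell gives
$$\int u_n^0\le k\int|\xi_n^0|\to k\int|\lambda_0| .$$
By Scheffé's lemma, $u_n^0$ converges in $L_1$. So $u_n$ is UI, and so are $\xi_n$ and $J(t,\xi_n)$.

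For $R>1$, put
$$A_R=\{t:\det H\ge1/R,\ \lambda_0(t)\in[1/R,R]^k\},\qquad \mathcal K_R=[1/(2KR),2KR]^k,$$
and $E_{n,R}=A_R\cap\{t:\xi_n(t)\in\mathcal K_R\}$. The upper limit in $n$ of the measure of $E_{n,R}^c$ is at most the measure of $A_R^c$, which tends to zero as $R\to\infty$. By uniform integrability, it suffices to compare the integrals over $E_{n,R}$.

On $A_R\times\mathcal K_R$, we have $\omega_n=1$ for large $n$. There the coefficients of $\Phi$ are bounded and uniformly Lipschitz in $\xi$, and their versions under $\theta_n$ converge to them uniformly. It remains to show that
$$\int1(\xi_n\in\mathcal K_R)\,1_{A_R}(t)\,\Phi(t,\xi_n)\big[\omega_n\lambda_n-\overline{\omega_n\lambda_n}\big]\,dt\to0.\tag{14}$$
For each fixed $\xi$, replace $1_{A_R}\Phi(\cdot,\xi)$ by its cell average. The integral becomes zero, because $\xi_n$ is constant on cells. The replacement error is bounded, and a finite net of $\mathcal K_R$ shows that its supremum over $\xi$ tends to zero in measure. The bracket in (14) is UI, so (14) follows. Since $\overline{\omega_n\lambda_n}=\xi_n-\epsilon\mathbf 1$ and $\Phi(t,\xi_n)[\xi_n]=J(t,\xi_n)$, the first assertions are proved.

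Next fix $v$, and put $d=v^Tg\{\lambda_0(t)\}$, so that $\mathsf E_t[da]=0$. The inequality $y^2/r\ge2dy-d^2r$, applied in (1), gives
$$v^TJ(t,\xi)v\ge2\mathsf E_t[d\,v^T\dot a\xi]-\mathsf E_t[d^2a^T\xi].$$
The right side is linear in $\xi$, has bounded coefficients on $A_R$, and equals $v^TJ(t,\lambda_0)v$ at $\xi=\lambda_0(t)$. Moreover, $\xi_n\to\lambda_0$ weakly, because $\int c\,\overline{\omega_n\lambda_n}=\int\bar c\,\omega_n\lambda_n\to\int c\lambda_0$ for every bounded $c$. Integrating over $A_R$ and letting first $n$ and then $R$ tend to infinity gives $\liminf v^T\mathcal I_nv\ge v^T\mathcal Iv$.

Finally, if $\lambda_n\to\lambda_0$ in $L_1$, then $\xi_n\to\lambda_0$ in $L_1$. So $J(t,\xi_n)\to J(t,\lambda_0)$ in measure, and uniform integrability gives $\mathcal I_n\to\mathcal I$. ∎

*Step 4: limit distributions.* Pass to a subsequence on which $\mathcal I_n\to\mathcal I'\ge\mathcal I$. Define $\Sigma'$ by (2) with $\mathcal I'$ in place of $\mathcal I$. Then $\Sigma'\le\Sigma$, the block $\Sigma'_{\beta\beta}$ is nonsingular, and $\hat\Sigma\to_p\Sigma'$.

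The variable $S_n$ is a normalized sum of independent centered terms bounded by $L=o(\sqrt n)$, and its variance is $V_n$. Thus $S_n\rightsquigarrow N(0,\mathcal I')$. It is independent of $\hat\gamma_{n'}$. By (12) and Lemma 2,
$$\sqrt n(\hat\psi-\psi_n)=\hat\Sigma\{S_n+\hat W\sqrt n(\psi^{e}-\psi_n)\}+o_p(1).\tag{15}$$
If $\kappa<\infty$, the second term in braces converges to $N\{0,\kappa\operatorname{diag}(0,\Omega^{-1})\}$. If $\kappa=\infty$, the matrix $\hat\Sigma\hat W=\mathrm{Id}-\hat\Sigma\hat{\mathcal I}$ is bounded in probability and acts only on the $\gamma$ coordinates, where $\sqrt n(\hat\gamma_{n'}-\gamma_n)\to_p0$. In both cases the limit is $N(0,\Sigma')$. This proves (b) and the limits in (a).

If the upper bound in (c) failed, it would fail along a subsequence of an admissible sequence. That is impossible by (b) and Anderson's lemma, which gives $E\mathcal L\{N(0,\Sigma')\}\le E\mathcal L(\mathbb Z)$.

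*Step 5: lower bounds.* Consider $\psi=\psi_0+v/\sqrt n$ and $\lambda=\lambda_0+x/\sqrt n$, where each $x_h/\lambda_{0,h}$ is bounded, and $v_\gamma=0$ if $\kappa=\infty$. These sequences are covered by (a), and they eventually lie in every $\mathcal N(\delta,K)$.

The observed hazards are multiplied by $1+n^{-1/2}(v^Ts+x^Tw)+O(n^{-1})$, uniformly, where $s$ and $w$ are evaluated at $\theta_0$. The coefficient of $n^{-1/2}$ is bounded. Expanding the log-likelihood ratio therefore gives local asymptotic normality, with main-study score $\sum_j\int(v^Ts_j+x^Tw_j)\,dM_j$.

Write $v^Ts+x^Tw=v^Tg+\tilde x^Tw$, where $\tilde x=x+G^{-1}F^Tv$. By (1), the squared norm of the direction $(v,x)$ in the combined experiment is
$$v^T\mathcal Iv+\kappa\,v_\gamma^T\Omega^{-1}v_\gamma+\int\tilde x^TG\tilde x\,dt,\tag{16}$$
with the middle term read as zero when $v_\gamma=0$.

By truncation, the permitted $x$ are dense among functions with $\int x^TGx<\infty$. This class contains $G^{-1}F^Tv$, because $\|FG^{-1}F^T\|\lesssim|\lambda_0|$. So $v$ and $\tilde x$ vary freely in the completion, and the Gaussian law associated with estimating $v$ under (16) is $N(0,\Sigma)$.

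In a locally asymptotically normal experiment, the limit law of a regular estimator of a differentiable parameter has this Gaussian law as a convolution factor. The maximal risk of any estimator under a subconvex loss is asymptotically at least the risk of that law [16, Theorems 3.11.2 and 3.11.5]. This completes (a) and (c).

If (NS) fails, there is a permitted $v$ with $|v|=2A$ for which the first two terms of (16) vanish. We can choose $x$ to make the last term arbitrarily small. The total variation distance between this alternative and $\theta_0$ then has an arbitrarily small limit, while their values of $\psi$ are $2A/\sqrt n$ apart. The two-point testing bound gives (d). ∎

### Proof of Theorem 3

On $[0,t_1]$, for large $n$, we have $\omega_n=1$. Moreover, $\hat\omega(\hat\psi)=1$ unless $\hat H(\hat\psi)$ differs from the population matrix $H_n(\psi_n)$ by at least a fixed amount. Hence
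$$1-\hat\omega(\hat\psi)\lesssim\|\hat H(\psi_n)-H_n(\psi_n)\|^2+|\hat\psi-\psi_n|^2,$$
and so $\int_0^{t_1}(1-\hat\omega)|\lambda_n|=O_p(1/n)$. Taking $e=p$ and $\psi^\sharp=\hat\psi$ in (11) gives, uniformly in $t\le t_1$,
$$\sqrt n(\hat\Lambda-\Lambda_n)(t)=\sqrt n\,\mathbb P_n\!\int_0^tp_n\,dM-\int_0^t\mathsf E_{n,s}[p_n(\dot a\lambda_n)^T]\,ds\;\sqrt n(\hat\psi-\psi_n)+o_p(1).$$

Here $\mathsf E_t[pp^Ta^T\xi]=G^{-1}$ has norm $\lesssim|\xi|$, so (13) also holds with $p$ in place of $g$. Since $\xi_n$ and $\lambda_n$ tend to $\lambda_0$ in measure and $u_n$ is UI, three limits follow. The matrix in the second term tends to $\mathsf A(t)$. The predictable variation of the first term tends to $\int_0^tG^{-1}$. Its covariation with the martingale defining $S_n$ tends to $\int_0^t\mathsf E_s[G^{-1}ag^T]\,ds=0$.

All jumps are at most $L/\sqrt n\to0$. Rebolledo's theorem [17, Theorem II.5.1] states that such martingales converge jointly to the Gaussian martingale with the limiting covariation. Together with (15), this proves the stated convergence.

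In the experiment (16), the derivative of $\Lambda(t)$ is $\int_0^tx=\int_0^t\tilde x-\mathsf A(t)v$. The associated Gaussian process is therefore $\mathbb W-\mathsf A\mathbb Z$, so $\hat\Lambda$ is efficient.

The total variation of $\hat\Lambda$ on $[0,t_1]$ is at most $\int_0^{t_1}\mathsf E_{n,s}[|p_n|a^T\lambda_n]\,ds+o_p(1)=O_p(1)$. On sets of bounded variation, the cumulative incidence
$$\int_0^t\exp\Big\{-\sum_l\Lambda_l(s-)e^{\beta_l^Tz}\Big\}e^{\beta_h^Tz}\,d\Lambda_h(s)$$
is Hadamard differentiable in $(\beta,\Lambda)$ [16, Lemma 3.9.17]. Hadamard differentiable maps preserve efficiency [18, Theorem 25.47]. ∎

### Proof of Proposition 1

Multiply the equality in (ID) by $\Pi^{-1}$. For almost all $t$, this gives $\lambda_h(t)e^{\beta_h^TZ}=\lambda_{0,h}(t)e^{\beta_{0,h}^TZ}$ almost surely on $\{U\ge t\}$. Letting $t\downarrow0$ shows that $(\beta_h-\beta_{0,h})^TZ$ is constant on $\{U>0\}$. Hence $\beta=\beta_0$, and then $\lambda=\lambda_0$.

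Similarly, if $v_\gamma=0$ and $v^T\mathcal Iv=0$, then (1) gives $\lambda_{0,h}(t)v_h^TZ=x_h(t)$ on $\{U\ge t\}$, so $v=0$. Finally, if $\Pi^{-1}$ is bounded, then $x^TH(t)x\gtrsim P_0(X\ge t)|x|^2$. ∎

### Proof of Proposition 2

Write $u=\alpha^T\varphi(t)$, and mark a competing parameter with primes. Equality of the total hazards, and of the reciprocals of the hazards of recorded cause 2, reads
$$\lambda_1e^{\beta_1^Tz}+\lambda_2e^{\beta_2^Tz}=\lambda_1'e^{\beta_1'^Tz}+\lambda_2'e^{\beta_2'^Tz},\tag{17}$$
$$\lambda_2^{-1}\{e^{-\beta_2^Tz}+e^ue^{(\zeta-\beta_2)^Tz}\}=\lambda_2'^{-1}\{e^{-\beta_2'^Tz}+e^{u'}e^{(\zeta'-\beta_2')^Tz}\}.\tag{18}$$
For almost all $t$, these hold on an open set of $z$. On such a set, exponentials with distinct exponents are linearly independent, even with polynomial coefficients.

Suppose $\zeta\ne0$. Then (18) leaves two possibilities. In the first, $(\beta_2',\zeta',\lambda_2',u')=(\beta_2,\zeta,\lambda_2,u)$, and (17) identifies the remaining parameters. In the second, $\beta_2'=\beta_2-\zeta$ and $\lambda_2'=\lambda_2e^{-u}$. Matching exponents in (17) then forces $\beta_1=\beta_2-\zeta$, $\beta_1'=\beta_2$ and $\lambda_1=\lambda_2e^{-u}$, which is case (ii).

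Suppose $\zeta=0$. Then (18) gives $\zeta'=0$ and $\beta_2'=\beta_2$. If $\beta_1\ne\beta_2$, equation (17) gives $\beta_1'=\beta_1$ and $\lambda'=\lambda$, and (18) gives $u'=u$. This proves (ID) outside cases (i) and (ii).

By (1), $v^T\mathcal Iv=0$ implies that, for some $x(t)$,
$$\sum_{h=1}^2(x_h+\lambda_hv_h^Tz)e^{\beta_h^Tz}=0,\qquad (x_2/\lambda_2+v_2^Tz)(1+e^{u+\zeta^Tz})=(v_\alpha^T\varphi+v_\zeta^Tz)e^{u+\zeta^Tz}.$$
If $\zeta\ne0$, the second equation makes $x_2,v_2,v_\alpha,v_\zeta$ vanish, and the first then gives $v_1=0$. If $\beta_1\ne\beta_2$, the first makes $x,v_1,v_2$ vanish, and the second then gives $v_\alpha=0$ and $v_\zeta=0$. Thus $\mathcal I$ is nonsingular outside case (i).

In case (i), decrease the intercept slightly, and set
$$\lambda_2'=\lambda_2(1-\pi_{12})/(1-\pi_{12}'),\qquad \lambda_1'=\lambda_1+\lambda_2-\lambda_2'>0 .$$
In case (ii), interchange $(\beta_1,\lambda_1)$ with $(\beta_2,\lambda_2)$ and replace $\gamma$ by $-\gamma$. Each change preserves (17) and (18), so (ID) fails. ∎
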